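\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\ct}{\mathcal C}
\newcommand{\sal}{\mathcal C+H^\infty}
\newcommand{\Kth}{K_\theta}
\newcommand{\ov}{\overline}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Truncated Toeplitz operators without the corona theorem]{The Fredholm spectrum of truncated Toeplitz operators without the corona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Bessonov's spectral mapping theorem for the essential spectrum of truncated Toeplitz operators with symbols in $\sal$. Green's formula takes the place of the corona theorem. We also prove, directly from the definition of a one-component inner function, his theorem that compact truncated Hankel operators on the corresponding model space have continuous symbols.
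\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\theta$ be a nonconstant inner function in the unit disk $\D$, and let $\Kth=H^2\ominus\theta H^2$. We view $\Kth$ inside $L^2=L^2(\T,m)$, where $m$ is normalized arc length on the circle $\T$; then $\Kth=H^2\cap\theta\,\ov{zH^2}$. Write $P_+$, $P_-$, $P_\theta$, $P_{\bar\theta}$ for the orthogonal projections of $L^2$ onto $H^2$, $\ov{zH^2}$, $\Kth$, $\ov{z\Kth}$. A symbol $\phi\in L^2$ determines a truncated Toeplitz operator and a truncated Hankel operator,
$$
A_\phi f=P_\theta(\phi f),\qquad \Gamma_\phi f=P_{\bar\theta}(\phi f),\qquad f\in\Kth\cap L^\infty,
$$
which are extended to $\Kth$ when they are bounded. See \cite{Sar07,CFT} for their general theory. This note gives elementary proofs of the two theorems of R.~V.~Bessonov's paper~\cite{Be}. The proofs are independent of each other.

\subsection*{A spectral mapping theorem}
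Let $\ct$ be the space of continuous functions on $\T$, and let $\hat\phi$ be the harmonic extension of $\phi$ to $\D$. The spectrum $\sigma(\theta)$ consists of the points $\xi\in\ov\D$ with $\liminf_{z\to\xi}|\theta(z)|=0$. A function $\phi\in\sal$ is defined only almost everywhere, and as in \cite{Be} its image on $\sigma(\theta)\cap\T$ means the set
\begin{equation}\label{image}
\phi(\sigma(\theta)\cap\T)=\Bigl\{\zeta\in\C:\ \liminf_{z\in\D,\ |z|\to1}\bigl(|\hat\phi(z)-\zeta|+|\theta(z)|\bigr)=0\Bigr\}.
\end{equation}
For $\phi\in\ct$ this is the ordinary image. We write $\sigma_e(T)$ for the set of $\zeta$ such that $T-\zeta I$ is not Fredholm.

\begin{Thm}[Bessonov]\label{t1}
For every inner function $\theta$ and every $\phi\in\sal$,
$$
\sigma_e(A_\phi)=\phi(\sigma_e(A_z))=\phi(\sigma(\theta)\cap\T).
$$
\end{Thm}

The case of continuous symbols is classical \cite{AC,Nik}. Beyond it, the proofs known to us go through a corona theorem. Fuhrmann \cite{Fu} found the spectrum of $A_\phi$ for $\phi\in H^\infty$ by means of Carleson's theorem \cite{Car}. Bessonov builds a functional calculus with values in the Calkin algebra, and inverts $A_\phi$ there by the corona theorem of Mortini and Wick for $\sal$ \cite{MW}.

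We estimate $\|A_\phi f\|$ from below instead. If $f\in\Kth$, then $q=\theta\bar f$ is analytic and $\|f\|^2=\int_\T(f/\theta)\,q\,dm$. We extend $f/\theta$ smoothly into the disk so that its $\db$-derivative has $A_\phi f$ as a factor, and apply Green's formula. This use of Green's formula is the idea of Wolff's proof of the corona theorem (see \cite[Chapter VIII]{Ga}), whose Hilbert space versions are developed in \cite{An,Tr,TW}; starting from a smooth substitute for an analytic function goes back to H\"ormander \cite{Ho}. The point here is that one inequality from that circle of ideas already gives the whole of Theorem~\ref{t1}. No Bezout equation or $\db$-equation has to be solved, and Carleson measures, duality, normal families and the functional calculus are not needed.

\subsection*{Compact truncated Hankel operators}
The function $\theta$ is one-component \cite{Co} if the set $\Omega=\{z\in\D:|\theta(z)|<\eps\}$ is connected for some $\eps\in(0,1)$.

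\begin{Thm}[Bessonov]\label{t2}
Suppose that $\theta$ is one-component. A truncated Hankel operator $\Gamma:\Kth\to\ov{z\Kth}$ is compact if and only if it has a symbol $\phi\in\ct$. Such a symbol can be found with $\|\Gamma\|\le\|\phi\|_\infty\le c_\theta\|\Gamma\|$, where $c_\theta$ depends on $\theta$ alone.
\end{Thm}

The proof in \cite{Be} starts from the bounded symbol theorem of Baranov, Bessonov and Kapustin \cite{BBK}, which is deduced there from Aleksandrov's embedding theorem \cite{Al}. It then passes to continuous symbols by identifying a predual of a coinvariant subspace of $H^1$, with the help of Wolff's theorem on multiplication into $QC$ \cite{Wo}. O'Loughlin \cite{OL} showed that the bounded and continuous symbol properties are equivalent. Looi \cite{Lo} and Ma \cite{Ma} recently proved that they hold only for one-component $\theta$; the paper \cite{Lo} also contains quantitative bounds for symbols.

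We use none of these results. In Section~\ref{s3} the bounded symbol comes from an explicit majorant and the Hardy--Littlewood maximal theorem, and the continuous symbol then comes from Mazur's theorem.

\section{Proof of Theorem \ref{t1}}\label{s2}

Call a sequence of unit vectors $f_n$ \emph{singular} for an operator $T$ if $f_n\to0$ weakly and $\|Tf_n\|\to0$. By Weyl's criterion \cite[Section XI.2]{Con}, $T$ is Fredholm if and only if neither $T$ nor $T^*$ has a singular sequence. For $T=A_\phi$, $\phi\in L^\infty$, these two conditions coincide. Indeed, $Jf=\bar z\theta\bar f$ is an antilinear isometric involution of $\Kth$, and $(A_\phi f,Jg)=\int_\T\phi z\bar\theta fg\,dm$ is symmetric in $f$ and $g$, so that $A_\phi^*=JA_\phi J$.

Below, $\phi=\phi_1+\phi_2$ with $\phi_1\in\ct$ and $\phi_2\in H^\infty$, and
$$
\beta(\phi)=\liminf_{|z|\to1}\bigl(|\hat\phi(z)|+|\theta(z)|\bigr).
$$
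The first lemma is the usual test on reproducing kernels, as in \cite{Nik,Be}.

\begin{Lem}\label{l1}
If $\beta(\phi)=0$, then $A_\phi$ is not Fredholm.
\end{Lem}

\begin{proof}
Take $\lambda_n\to\xi\in\T$ with $\hat\phi(\lambda_n)\to0$ and $\theta(\lambda_n)\to0$. After moving a constant from $\phi_1$ to $\phi_2$, we have $\phi_1(\xi)=0$ and $\phi_2(\lambda_n)\to0$. The unit vectors $e_n=(1-|\lambda_n|^2)^{1/2}/(1-\bar\lambda_nz)$ tend weakly to zero, and $\|e_n-P_\theta e_n\|=|\theta(\lambda_n)|\to0$. Since $|e_n|^2$ is the Poisson kernel at $\lambda_n$,
$$
\|P_+(\bar\phi e_n)\|\le\|\phi_1e_n\|+|\phi_2(\lambda_n)|\to0 .
$$
Hence $P_\theta e_n/\|P_\theta e_n\|$ is a singular sequence for $A_\phi^*=A_{\bar\phi}$.
\end{proof}

For the converse, put $d\mu=\frac2\pi\log\frac1{|z|}\,dA$, where $dA$ is area measure. Green's formula says that for $V$ smooth in $\D$ and $0<t<1$,
\begin{equation}\label{green}
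\int_\T V(t\xi)\,dm(\xi)=V(0)+\frac2\pi\int_{|z|<t}\partial\db V\,\log\frac t{|z|}\,dA .
\end{equation}
With $V=|u|^2$ it gives $\|u'\|_{L^2(\mu)}\le\|u\|$ for $u\in H^2$. If $\psi\in H^\infty$ and $\|\psi\|_\infty\le1$, then $\psi'u=(\psi u)'-\psi u'$, and likewise for $\theta$. Therefore
\begin{equation}\label{LP}
\|Du\|_{L^2(\mu)}\le5\|u\|,\qquad\text{where}\quad Du=|u'|+|\psi'u|+|\theta'u| .
\end{equation}

\begin{Lem}\label{l2}
Let $\psi\in H^\infty$, $\|\psi\|_\infty\le1$, and suppose that $|\psi|+|\theta|>\delta$ in an annulus $r<|z|<1$, where $0<\delta<1$. If unit vectors $f_n\in\Kth$ tend weakly to zero, then
$$
\liminf_{n\to\infty}\ \dist(\psi f_n,\theta H^2)\ge c_\delta,
$$
where $c_\delta>0$ depends only on $\delta$.
\end{Lem}

\begin{proof}
We drop the index $n$ and write
$$
\psi f=g+\theta h,\qquad g\in\Kth,\quad h\in H^2,\qquad q=\theta\bar f\in zH^2 .
$$
Then $\|g\|=\dist(\psi f,\theta H^2)$, $\|h\|\le1$ and $\|q\|=1$. Fix a smooth function $\chi$ on $\C$ that equals $1$ near the origin and vanishes for $|w|\ge\delta/2$. In the annulus, $|\psi|>\delta/2$ wherever $|\theta|\le\delta/2$. So the function
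$$
F=\bigl(1-\chi(\theta)\bigr)\frac f\theta+\chi(\theta)\frac h\psi
$$
is smooth there, and the coefficients of $f$ and $h$ are bounded. Since $f/\theta-h/\psi=g/(\theta\psi)$, we have
$$
\db F=-\ov{\theta'}\,\rho(\theta)\,\frac g\psi,\qquad\text{where}\quad \rho(w)=\frac{\db\chi(w)}{w}.
$$
The function $\rho$ is smooth and vanishes for $|w|\ge\delta/2$. Multiply by $q$ and apply $\partial$:
\begin{equation}\label{pointwise}
\begin{aligned}
|\partial\db(Fq)|=|\theta'|\,\Bigl|\partial\Bigl(\rho(\theta)\frac{gq}\psi\Bigr)\Bigr|
&\le C_\delta|\theta'|\bigl(|\theta'gq|+|\psi'gq|+|g'q|+|gq'|\bigr)\\
&\le C_\delta\,Dg\cdot Dq .
\end{aligned}
\end{equation}

Now fix a smooth function $\eta:\D\to[0,1]$ that equals $0$ near the disk $|z|\le r$ and $1$ near $\T$, and put $V=\eta Fq$. Then $\partial\db V=\eta\,\partial\db(Fq)+R$. The remainder $R$ is supported in a fixed compact subset of the annulus, where it is a linear combination of $fq$, $hq$, $(fq)'$, $(hq)'$ with bounded coefficients independent of $n$. Since $q\to0$ weakly and $f$, $h$ are bounded in $H^2$, these four functions tend to zero locally uniformly in $\D$. Hence $\sup|R|\to0$ as $n\to\infty$.

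Finally, fix $n$ and let $t\to1$ in \eqref{green}. For almost every $\xi$ we have $|\theta(t\xi)|\to1$, so the coefficients of $f$ and $h$ in $F$ tend boundedly to $\bar\theta$ and $0$. Also $fq,hq\in H^1$. Thus the left side of \eqref{green} tends to $\int_\T\bar\theta fq\,dm=\|f\|^2=1$. As $V(0)=0$, estimates \eqref{pointwise} and \eqref{LP} and the Cauchy--Schwarz inequality give
$$
1\le\int_\D|\partial\db V|\,d\mu\le 25\,C_\delta\|g\|+o(1),\qquad n\to\infty . \qedhere
$$
\end{proof}

Because $c_\delta$ depends neither on $\psi$ nor on $r$, the continuous part of the symbol can be handled by approximation.

\begin{Lem}\label{l3}
If $\beta(\phi)>0$, then $A_\phi$ is Fredholm.
\end{Lem}

\begin{proof}
Multiplying $\phi$ by a positive constant, we may assume that $\|\phi\|_\infty\le1/2$. Fix $\delta\in(0,1/2)$ with $\beta(\phi)>2\delta$. Given $0<\tau<\delta$, choose a trigonometric polynomial $p$ with $\|\phi_1-p\|_\infty<\tau$, and then $N\ge0$ such that $\psi=z^N(p+\phi_2)$ lies in $H^\infty$. We have $\|\psi\|_\infty\le1$. Near $\T$ we have $|z^{-N}\psi(z)-\hat\phi(z)|=|p(z)-\hat\phi_1(z)|<\tau$, so $|\psi|+|\theta|>\delta$ in some annulus $r<|z|<1$.

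Let unit vectors $f_n\in\Kth$ tend weakly to zero. Multiplication by $z^N$ is an isometry that maps $\theta H^2$ into itself, and $L^2=\ov{zH^2}\oplus\Kth\oplus\theta H^2$. Therefore
$$
\dist(\psi f_n,\theta H^2)\le\dist\bigl((p+\phi_2)f_n,\theta H^2\bigr)\le\|P_-(pf_n)\|+\|A_\phi f_n\|+\tau .
$$
The operator $f\mapsto P_-(pf)$ has finite rank on $H^2$, so $\|P_-(pf_n)\|\to0$. By Lemma~\ref{l2}, $\liminf\|A_\phi f_n\|\ge c_\delta-\tau$, which is positive for small $\tau$. Thus $A_\phi$ has no singular sequence, and neither has $A_\phi^*=JA_\phi J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $A_\phi-\zeta I=A_{\phi-\zeta}$, Lemmas \ref{l1} and \ref{l3} show that $\zeta\in\sigma_e(A_\phi)$ exactly when $\beta(\phi-\zeta)=0$. So $\sigma_e(A_\phi)$ is the set \eqref{image}. For $\phi=z$ this reads $\sigma_e(A_z)=\sigma(\theta)\cap\T$, which gives the remaining equality.
\end{proof}

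\begin{Rem}
If $|\psi|+|\theta|>\delta$ in all of $\D$, one can take $\eta=1$ in Lemma \ref{l2}, because $q(0)=0$. Then $R=0$ and $\|A_\psi f\|\ge c_\delta\|f\|$ on $\Kth$. So the same computation proves the invertibility of $A_\psi$, which is the nontrivial half of Fuhrmann's theorem.
\end{Rem}

\section{Proof of Theorem \ref{t2}}\label{s3}

In this section $\Omega=\{|\theta|<\eps\}$ is connected, and $C$ stands for constants depending only on $\theta$ and $\eps$. Put $u^*(\xi)=\sup\{|u(z)|:|z-\xi|<2(1-|z|)\}$ for $\xi\in\T$. The Hardy--Littlewood maximal theorem \cite[Theorem II.3.1]{Ga} states that $\|u^*\|_p\le C\|u\|_p$ for $u\in H^p$; we need $p=1,2$. The reproducing kernels
$$
k_\lambda=\frac{1-\ov{\theta(\lambda)}\theta}{1-\bar\lambda z},\qquad \|k_\lambda\|^2=\frac{1-|\theta(\lambda)|^2}{1-|\lambda|^2},\qquad\lambda\in\D,
$$
are bounded functions and span a dense subspace of $\Kth$.

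Connectedness enters only through the next lemma. Estimates of this kind are familiar from the embedding theory of model spaces \cite{Co,VT,Al}.

\begin{Lem}\label{l4}
There is $b<1$ such that $|\theta(\lambda)|\le b$ whenever $\lambda\in\D$ and $\dist(\lambda,\Omega)\le5(1-|\lambda|)$.
\end{Lem}

\begin{proof}
Put $s=1-|\lambda|$ and $a=\frac13\diam\Omega$, so that $0<a<1$. Pick $z_0\in\Omega$ with $|z_0-\lambda|<6s$. The connected open set $\Omega$ is not contained in the disk $|z-z_0|\le as$. Hence it contains a path $\gamma$ lying in this disk and joining $z_0$ to a point $z_1$ with $|z_1-z_0|=as$. On $\gamma$ we have $|1-\bar\lambda z|\le2s+|z-\lambda|\le9s$, and so $|k_\lambda|\ge(1-\eps)/(9s)$. The same lower bound holds for $k_\lambda^*$ on the set
$$
E=\{\xi\in\T:\ |z-\xi|<2(1-|z|)\text{ for some }z\in\gamma\}.
$$
The length $|E|$ of this set is at least $as/2$. If $0\in\gamma$, then $E=\T$. Otherwise $E$ contains the radial projection of $\gamma$, and also an arc of length $2(1-|z_j|)$ centered at $z_j/|z_j|$ for $j=0,1$. Thus
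$$
as\le(1-|z_0|)+\Bigl|\frac{z_0}{|z_0|}-\frac{z_1}{|z_1|}\Bigr|+(1-|z_1|)\le2|E| .
$$
The maximal theorem now gives
$$
\frac{as}{4\pi}\cdot\frac{(1-\eps)^2}{81s^2}\le\|k_\lambda^*\|_2^2\le C\,\frac{1-|\theta(\lambda)|^2}{s},
$$
so $1-|\theta(\lambda)|^2$ is bounded below by a positive constant.
\end{proof}

Let $X$ be the set of all $v\in L^\infty$ such that $\theta v$ and $\theta\bar v$ belong to $zH^\infty$. It is a closed subspace of $L^\infty$, invariant under complex conjugation, and it contains $f\bar g$ for all bounded $f,g\in\Kth$. The scheme of the next two lemmas, namely to majorize by squares of kernels and then to factor nonnegative functions by Dyakonov's observation \cite{Dy}, follows ideas of \cite{BBK}.

\begin{Lem}\label{l5}
For every real $v\in X$ there is $w\in X$ with $|v|\le w$ and $\|w\|_1\le C\|v\|_1$.
\end{Lem}

\begin{proof}
Assume that $v\ne0$. Put $u=\theta v\in H^\infty$ and $d(\xi)=\frac14\dist(\xi,\Omega)\le\frac12$ for $\xi\in\T$. We claim that for almost every $\xi$ with $d(\xi)>0$,
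\begin{equation}\label{mean}
|v(\xi)|\le\frac C{d(\xi)}\int_{|t-\xi|<d(\xi)}u^*(t)\,dm(t).
\end{equation}
If $|\zeta|<d(\xi)$ and $\operatorname{Im}\zeta>0$, then $\xi e^{i\zeta}$ lies in $\D\setminus\Omega$. So $W(\zeta)=(u/\theta)(\xi e^{i\zeta})$ is analytic and bounded in this half-disk, and $|W(x+iy)|\le u^*(\xi e^{ix})/\eps$. The bounded harmonic function $\operatorname{Im}W$ has zero boundary values almost everywhere on the diameter, hence everywhere on it. Thus $W$ extends by reflection to the disk $|\zeta|<d(\xi)$. We have $W(0)=v(\xi)$ for almost every $\xi$, and the area mean value inequality for $W$ gives \eqref{mean}.

To get a bounded majorant we truncate $d$ from below. If $d(\xi)=0$, then $|\theta|\le b$ on the radius ending at $\xi$, by Lemma~\ref{l4}. Hence $m\{d=0\}=0$, and we can choose $\tau\in(0,1/2)$ with $\|v\|_\infty\,m\{d\le2\tau\}\le\|v\|_1$. Put
$$
s=\max(d,\tau),\qquad G=u^*+\|v\|_\infty\mathbf 1_{\{d\le2\tau\}} .
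$$
Then $\|G\|_1\le C\|v\|_1$, both $d$ and $s$ are Lipschitz with constant $1/4$, and
\begin{equation}\label{mean2}
|v(\xi)|\le\frac C{s(\xi)}\int_{|t-\xi|<s(\xi)}G(t)\,dm(t)\qquad\text{for almost every }\xi\in\T .
\end{equation}
For $d(\xi)\ge\tau$ this follows from \eqref{mean}. For $d(\xi)<\tau$ it holds because $G\ge\|v\|_\infty$ on the arc of integration.

Now let $\lambda(t)=(1-s(t))t$ and
$$
w_0=\int_\T G(t)\,s(t)\,|k_{\lambda(t)}|^2\,dm(t).
$$
Since $s\ge\tau$, the map $t\mapsto|k_{\lambda(t)}|^2$ is continuous from $\T$ to $X$, so $w_0\in X$. Since $s(t)\|k_{\lambda(t)}\|^2\le1$, we have $\|w_0\|_1\le\|G\|_1$. Next, $\dist(\lambda(t),\Omega)\le5s(t)$, so $|\theta(\lambda(t))|\le b$ by Lemma~\ref{l4}. If $|t-\xi|<s(\xi)$, then $s(t)\ge\frac34s(\xi)$ and $|\xi-\lambda(t)|\le3s(\xi)$, whence
$$
s(t)\,|k_{\lambda(t)}(\xi)|^2\ge\frac{(1-b)^2}{12\,s(\xi)} .
$$
By \eqref{mean2}, $|v|\le Cw_0$, and we take $w=Cw_0$.
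\end{proof}

\begin{Lem}\label{l6}
Every bounded truncated Hankel operator $\Gamma$ has a symbol $\psi$ with $\|\psi\|_\infty\le C\|\Gamma\|$.
\end{Lem}

\begin{proof}
Let $\Gamma=\Gamma_\phi$, $\phi\in L^2$, and put $L(v)=\int_\T\theta\phi v\,dm$ for $v\in X$. Since $\bar\theta\Kth=\ov{z\Kth}$, for bounded $f,g\in\Kth$ we have
\begin{equation}\label{form}
L(f\bar g)=(\Gamma f,\bar\theta g).
\end{equation}
Suppose that $v\in X$, $v\ge0$, $v\ne0$. Factor $\theta v=z\omega f^2$ with $\omega$ inner and $f$ outer. Then $v=|f|^2$ and $\theta\bar f=z\omega f$, so $f$ is a bounded element of $\Kth$. By \eqref{form}, $|L(v)|\le\|\Gamma\|\,\|v\|_1$.

If $v\in X$ is real, apply this to $w+v$ and $w-v$, with $w$ from Lemma~\ref{l5}. We get $|L(v)|\le\|\Gamma\|\,\|w\|_1\le C\|\Gamma\|\,\|v\|_1$. Taking real and imaginary parts extends the estimate to all of $X$. By the Hahn--Banach theorem, $L(v)=\int_\T\theta\psi v\,dm$ on $X$ for some $\psi$ with $\|\psi\|_\infty\le C\|\Gamma\|$, and \eqref{form} shows that $\Gamma=\Gamma_\psi$.
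\end{proof}

The last step is a convexity argument in the spirit of \cite{ABJS}.

\begin{proof}[Proof of Theorem \ref{t2}]
We always have $\|\Gamma_\phi\|\le\|\phi\|_\infty$. For a trigonometric polynomial $p$, the operator $\Gamma_pf=P_{\bar\theta}P_-(pf)$ has finite rank. Hence $\Gamma_\phi$ is compact for every $\phi\in\ct$.

Conversely, let $\Gamma$ be compact, take its symbol $\psi$ from Lemma~\ref{l6}, and let $p_n$ be the Fej\'er means of $\psi$. Every continuous functional on the Banach space of compact operators from $\Kth$ to $\ov{z\Kth}$ has the form $T\mapsto\sum_j(Tf_j,g_j)$ with $\sum_j\|f_j\|\|g_j\|<\infty$. Its value at $\Gamma-\Gamma_{p_n}$ is $\int_\T(\psi-p_n)\sum_jf_j\bar g_j\,dm$, which tends to zero because $\sum_j f_j\bar g_j\in L^1$. So $\Gamma_{p_n}\to\Gamma$ weakly in this space. By Mazur's theorem, some convex combination $\psi_1$ of the $p_n$ satisfies
$$
\|\Gamma-\Gamma_{\psi_1}\|\le\tfrac12\|\Gamma\|,\qquad\|\psi_1\|_\infty\le\|\psi\|_\infty\le C\|\Gamma\| .
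$$
Repeat the argument for the compact truncated Hankel operator $\Gamma-\Gamma_{\psi_1}$, and so on. This gives trigonometric polynomials $\psi_j$ with $\|\psi_j\|_\infty\le2^{1-j}C\|\Gamma\|$ and $\Gamma=\sum_{j\ge1}\Gamma_{\psi_j}$. Their sum $\phi$ is a continuous symbol of $\Gamma$, and $\|\Gamma\|\le\|\phi\|_\infty\le2C\|\Gamma\|$.
\end{proof}

\end{document}
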